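# Moduli of graded representations without charts or quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Lambda$ be a finite dimensional algebra graded by path lengths. Babson, Huisgen-Zimmermann and Thomas showed that the graded $\Lambda$-modules of fixed dimension and fixed simple top have a projective fine moduli space. For arbitrary tops, they tied the existence of moduli spaces to decompositions into local modules. We give short proofs of both theorems, in any characteristic and for tops in arbitrary degrees. No affine coordinates or quotients by group actions are needed. We also close a gap in the original classification of direct sums of local modules.

## 1. Introduction

Let $K$ be an algebraically closed field and $\Lambda=KQ/I$, where $I$ is an admissible ideal that is homogeneous for path length. Write $J$ for the radical of $\Lambda$. A module $M$ has *top* $M/JM$ and *radical layering* $\mathbb S(M)=(J^lM/J^{l+1}M)_{l\ge0}$, and it is *local* if its top is simple.

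Fix an integer $d\geq 1$ and a graded semisimple module $T$, whose simple summands may lie in different degrees. Let $\mathcal C(T)$ be the class of $d$-dimensional graded modules with top $T$, and $\mathcal C(\mathbb S)$ the subclass with a prescribed radical layering $\mathbb S$. We reprove the two main results of Babson, Huisgen-Zimmermann and Thomas [2].

**Theorem A.** *Suppose $T$ is simple, with graded projective cover $P$. The projective variety $\operatorname{Gr-\mathfrak{Grass}}^T_d$ of graded submodules of codimension $d$ in $P$ is a fine moduli space for $\mathcal C(T)$. Each $\mathcal C(\mathbb S)$ has a union of connected components of this variety as its fine moduli space.*

**Theorem B.** *Let $T$ be arbitrary, and let $\mathcal C$ be $\mathcal C(T)$ or $\mathcal C(\mathbb S)$.*

1. *If $\mathcal C$ has a coarse moduli space, then each of its members is a direct sum of graded local modules.*
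2. *If each member of $\mathcal C$ is a direct sum of local modules, then $\mathcal C$ is a finite disjoint union of subclasses with projective fine moduli spaces. These spaces are products of connected components of the varieties in Theorem A.*

The proofs in [2] begin with an affine cover of $\operatorname{Gr-\mathfrak{Grass}}^T_d$ indexed by skeleta. A family is glued over this cover and shown to be locally universal. Newstead's criterion [8, Proposition 2.13] then converts the moduli problem into one about categorical quotients. Orbit closures are examined through limits in a Grassmannian, and an appendix adapts these steps to mixed degrees. The results are surveyed in [6].

None of this apparatus is used here. For Theorem A, the classifying map sends a local module to the annihilator of its lowest homogeneous component. For Theorem B(1), we split off the submodule generated by an element of lowest degree. This degeneration preserves the radical layering, so mixed degrees need no separate treatment.

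For Theorem B(2), the one-paragraph argument in [2] takes the product of the moduli spaces of the summands. That product can represent a module more than once (Example 5.2). Moreover, the argument does not show that the summands vary algebraically when their sum does. We supply both missing steps, each by a short tangent space computation.

The individual devices have precedents. The proof of Theorem A is the usual realization of a Quot functor inside a Grassmannian; compare [1] and [5, Section 2]. The degeneration of $M$ to $U\oplus M/U$ is classical and also underlies the limit in [2]. Derksen, Huisgen-Zimmermann and Weyman use it to reach sums of local modules without changing the top [3, Proposition 2.9 and Corollary 2.10]. Viewing tangent vectors as self-extensions is standard in deformation theory. Finally, Proposition 4.3 adapts the method by which Nitsure constructs relative Harder–Narasimhan filtrations [9].

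Section 2 fixes conventions, and Sections 3 and 4 prove the theorems. Section 5, on which the proofs do not depend, compares our formulation with that of [2].

## 2. Conventions and background

*Gradings.* Modules are finite dimensional, $\mathbb Z$-graded left modules, and homomorphisms have degree zero. In [2], isomorphisms may shift degrees. This makes no difference once the graded top is fixed, as it is here and in [2, Sections 2 and 6]. A simple top can be shifted to any chosen degree.

We use the Krull–Schmidt theorem freely. An indecomposable graded module remains indecomposable when its grading is forgotten [4, Theorem 3.2]. Hence the hypothesis of Theorem B(2) means the same for graded and for ungraded decompositions.

Since $J^l=\Lambda_{\ge l}$, a module $M$ generated in a single degree $h$ satisfies

$$J^lM=M_{\ge h+l}.\tag{2.1}$$

Its radical layering is therefore determined by the numbers $\dim eM_n$, where $e$ runs through the vertex idempotents.

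When we say that two modules have the same layering, we mean that corresponding layers are isomorphic as graded modules. If one of the two then belongs to $\mathcal C$, so does the other. This holds whether or not $\mathbb S$ prescribes degrees for the layers below the top.

*Varieties.* Varieties are reduced but may be reducible, and points are closed points. Over a variety, the image of a vector bundle map of constant rank is a subbundle.

*Moduli problems.* We use the graded form of King's families [7]. A *family* over a variety $X$ is a graded vector bundle $\Delta=\bigoplus_n\Delta_n$ together with a $K$-algebra homomorphism $\Lambda\to\operatorname{End}(\Delta)$ such that $\Lambda_l\Delta_n\subseteq\Delta_{n+l}$. Its fibre over $x$ is denoted by $\Delta(x)$. Gradings given only fibre by fibre are treated in 5.1.

As in [2], two families over $X$ are equivalent if their fibres over each point are isomorphic. Thus a variety $Y$, carrying a family of modules from a given class, is a *fine moduli space* with that universal family exactly when the following hold:

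- **(a)** Every module in the class is isomorphic to the fibre over a unique point of $Y$.
- **(b)** For every family of modules from the class over a variety $X$, the resulting map $X\to Y$ is a morphism.

Of a *coarse* moduli space we use only that its points correspond bijectively to the isomorphism classes and that (b) holds.

## 3. The tautological family and Theorem A

Let $T$ be simple, concentrated at the vertex $e$ and in degree $h$. Then $P=\Lambda e$, with $e$ placed in degree $h$. For an element $w$ of a module, set $\operatorname{ann}(w)=\{p\in\Lambda e\mid pw=0\}$.

*Proof of Theorem A.* A subspace of $P$ is a graded submodule if and only if it is stable under $\Lambda$ and under the projections onto the $P_n$. These are closed conditions on the Grassmannian, so $Y=\operatorname{Gr-\mathfrak{Grass}}^T_d$ is projective. The same operators act on the tautological quotient bundle over $Y$. They make it a family $\Gamma$ with $\Gamma(C)=P/C$.

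Every module in $\mathcal C(T)$ is isomorphic to some $P/C$. The space $(P/C)_h$ is a line, and

$$\operatorname{ann}(w)=C\qquad\text{for all } 0\ne w\in(P/C)_h.\tag{3.1}$$

So the isomorphism class of $P/C$ determines $C$, which proves (a).

Condition (b) is local on $X$. Given a family $\Delta$, we may therefore assume that the line bundle $\Delta_h$ has a nowhere vanishing section $w$. The bundle map $X\times P\to\Delta$, $(x,p)\mapsto p\,w(x)$, is surjective, so its kernel is a subbundle. Hence $x\mapsto\operatorname{ann}(w(x))$ is a morphism. By (3.1), it is the classifying map.

Finally, for each vertex $e'$ the bundles $e'\Gamma_n$ have locally constant rank. By (2.1), the layering of $P/C$ is constant on each connected component of $Y$. Restricting $\Gamma$ to the components with layering $\mathbb S$ gives the last assertion. ∎

## 4. Proof of Theorem B

**Lemma 4.1.** *Every module $N\ne0$ has a local submodule $U$ such that $U\oplus N/U$ has the same layering as $N$. Moreover, there is a family $(N_s)_{s\in\mathbb A^1}$ whose fibre is isomorphic to $N$ for $s\ne0$ and to $U\oplus N/U$ for $s=0$.*

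*Proof.* Let $h$ be the lowest degree occurring in $N$. Choose a vertex $e$ and a nonzero element $m=em$ of degree $h$, and put $U=\Lambda m$. This is a local module, and (2.1) gives

$$U\cap J^lN\subseteq U\cap N_{\ge h+l}=J^lU .$$

Hence the sequences $0\to J^lU\to J^lN\to J^l(N/U)\to0$ are exact. So are the induced sequences of layers, and these split because the layers are semisimple.

Now choose a graded vector space complement of $U$ in $N$. Each $\lambda\in\Lambda$ acts on $N$ by a block upper triangular matrix. Multiplying the upper right block by $s$ defines the family:

$$\begin{pmatrix}\lambda_U&s\,\beta_\lambda\\0&\lambda_{N/U}\end{pmatrix}.$$

For $s\ne0$, this is the original action conjugated by $\operatorname{diag}(s,1)$. ∎

*Proof of Theorem B(1).* Let $M\in\mathcal C$. Write $M\cong D\oplus N$, where $D$ is a direct sum of local modules and $\dim N$ is as small as possible. If $N\ne0$, Lemma 4.1 gives a family $(D\oplus N_s)_{s\in\mathbb A^1}$ in $\mathcal C$. Its classifying morphism is constant on $\mathbb A^1\setminus\{0\}$, hence constant. Therefore $M\cong D\oplus U\oplus N/U$, which contradicts the choice of $N$. ∎

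We turn to part (2). By a *component* we mean a connected component of some $\operatorname{Gr-\mathfrak{Grass}}^S_a$, where $S$ is a graded simple module and $a\geq1$. We identify its points with the isomorphism classes they represent. By Section 3, each local module lies in exactly one component, and modules in the same component have the same layering.

**Lemma 4.2.** *Suppose that $\mathcal C$ consists of direct sums of local modules and contains a module $L\oplus L'\oplus N$, with $L$ and $L'$ in the same component $G$. Then $G$ is a point.*

*Proof.* Write $L=P/C$, with $P=\Lambda e$ generated in degree $h$. As $G$ is connected, it suffices to show that its tangent space at $C$ is zero.

Pull $\Gamma$ back along a tangent vector $\operatorname{Spec}K[\varepsilon]\to G$ at $C$, where $\varepsilon^2=0$. The result is a graded $\Lambda[\varepsilon]$-module $E=P[\varepsilon]/\widetilde C$, free over $K[\varepsilon]$, with

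$$\varepsilon E\cong E/\varepsilon E\cong L.$$

As a $\Lambda$-module, $E$ is generated by the two-dimensional space $E_h=eE_h$. By (2.1), it has the layering of $L\oplus L$, which is that of $L\oplus L'$. Thus $E\oplus N\in\mathcal C$. The hypothesis and Krull–Schmidt now give $E=\Lambda u\oplus\Lambda v$ for some basis $u,v$ of $E_h$.

A nonzero element of $E_h$ either lies in $\varepsilon E$ or has nonzero image in $E/\varepsilon E$. In both cases its annihilator is contained in $C$, by (3.1). But the codimensions of $\operatorname{ann}(u)$ and $\operatorname{ann}(v)$ in $P$ add up to $\dim E=2\dim P/C$. So both annihilators equal $C$, and $CE_h=0$.

It follows that $C[\varepsilon]\subseteq\widetilde C$, with equality for reasons of dimension. The tangent vector is therefore zero. ∎

The next statement requires no hypothesis on $\mathcal C$.

**Proposition 4.3.** *Let $G_1,\dots,G_k$ be distinct components and $\mu_1,\dots,\mu_k$ positive integers. Then $G_1\times\dots\times G_k$ is a fine moduli space for the modules $\bigoplus_jL_j^{\mu_j}$ with $L_j\in G_j$.*

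*Proof.* Let $\Gamma^{(j)}$ be the pullback to the product of the tautological family on $G_j$. By Krull–Schmidt, the family $\bigoplus_j(\Gamma^{(j)})^{\oplus\mu_j}$ satisfies (a).

For (b), let $\Delta$ be a family over $X$ with $\Delta(x)\cong\bigoplus_jL_j(x)^{\mu_j}$. We show by induction on $k$ that the maps $x\mapsto L_j(x)$ are morphisms. There is nothing to prove for $k=0$.

Let $h_j$ be the degree of the top, and $a_j$ the dimension, of the modules in $G_j$. Number the components so that $(h_1,a_1)$ is lexicographically least. Then:

$$\text{Every nonzero map from a module in }G_1\text{ to a module in some }G_j\text{ is an isomorphism.}\tag{4.1}$$

Indeed, the target is nonzero in degree $h_1$, which forces $h_j=h_1$. So the map is onto, and it is bijective because $a_1\le a_j$.

Put $h=h_1$ and $\mu=\mu_1$, and let $P=\Lambda e$ be the projective cover of the modules in $G_1$. Let $\operatorname{Gr}(\mu,e\Delta_h)\to X$ be the bundle of $\mu$-dimensional subspaces of $e\Delta_h$. Consider

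$$Z=\{(C,W)\mid CW=0\}\ \subseteq\ G_1\times\operatorname{Gr}(\mu,e\Delta_h).$$

We regard $Z$ as the zero scheme of the multiplication map from the tensor product of the two tautological subbundles to the pullback of $\Delta$. It is proper over $X$.

*Every fibre of $Z\to X$ is a single reduced point.* Fix $x$. Write $L_1(x)=P/C$ and $\Delta(x)=A\oplus N$, where $A\cong(P/C)^\mu$ and $N\cong\bigoplus_{j>1}L_j(x)^{\mu_j}$. For $C'\in G_1$, statement (4.1) gives

$$\{w\in e\Delta(x)_h\mid C'w=0\}=\operatorname{Hom}(P/C',\Delta(x))=\begin{cases}A_h&\text{if }C'=C,\\0&\text{otherwise.}\end{cases}\tag{4.2}$$

So $(C,A_h)$ is the only point of the fibre.

A tangent vector to the fibre is given by linear maps $\varphi\colon C\to P/C$ and $\psi\colon A_h\to eN_h$ satisfying the linearized equations

$$\varphi(c)\,w+c\,\psi(w)=0\qquad(c\in C,\ w\in A_h).$$

The first term lies in $A$ and the second in $N$, so both vanish. Then $\varphi=0$ by (3.1), and $\psi=0$ by (4.2). This proves the claim.

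*The map $Z\to X$ is an isomorphism.* It is proper with finite fibres, hence finite. Over an affine open subset of $X$, it is given by a finite ring map $R\to B$ with $B/\mathfrak mB=K$ for every maximal ideal $\mathfrak m$ of $R$. This ring map is surjective by Nakayama's lemma. Its kernel lies in every $\mathfrak m$, and so it vanishes because $X$ is a variety.

The inverse morphism $x\mapsto(C(x),W(x))$ shows that $x\mapsto L_1(x)$ is a morphism and that the spaces $W(x)$ form a subbundle $W$ of $\Delta$. Multiplication $P\otimes W\to\Delta$ has constant rank $\mu a_1$, since its image in each fibre is the summand $A$. Its cokernel is thus a family with fibres $\bigoplus_{j>1}L_j(x)^{\mu_j}$, to which the induction hypothesis applies. ∎

*Proof of Theorem B(2).* Partition $\mathcal C$ according to the number of local summands that lie in each component. Only finitely many components occur, because the summands have dimension at most $d$ and their tops are summands of $T$. So the partition is finite.

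Consider a nonempty subclass, with $\mu_j\geq1$ summands in $G_j$ for $1\le j\le k$. By Lemma 4.2, $G_j$ is a point whenever $\mu_j>1$. Hence every member of the subclass has the form $\bigoplus_jL_j^{\mu_j}$ with $L_j\in G_j$. Conversely, all modules of this form have the same layering, so they all belong to the subclass. By Proposition 4.3, the projective variety $G_1\times\dots\times G_k$ is its fine moduli space. ∎

## 5. Which families, and which partition? Examples

**5.1. Gradings given fibre by fibre.** The definition in [2, Section 2] can be read as requiring a grading only on each fibre of $\Delta$, with generators in degree zero. If the dimensions of the spaces $J^l\Delta(x)$ are locally constant, this gives nothing new. The $J^l\Delta$ are then subbundles, and by (2.1)

$$\bigoplus_lJ^l\Delta/J^{l+1}\Delta$$

is a family in our sense with the same fibres up to isomorphism.

Local constancy is automatic for $\mathcal C(\mathbb S)$ and for the subclasses in Theorem B(2). The proof of Theorem B(1) is unaffected by admitting more families. These results therefore hold under the wider reading as well.

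For $\mathcal C(T)$ in Theorem A, local constancy cannot be dropped. Let $Q$ consist of a loop $\omega$ at the vertex $1$ and an arrow $\alpha\colon1\to2$, with $I=(\omega^2)$, as in [3, Example 2.3]. Then $P=\Lambda e_1$ has basis $e_1,\omega,\alpha,\alpha\omega$. For $T=P/JP$, the variety $\operatorname{Gr-\mathfrak{Grass}}^T_3$ consists of the two points $K\alpha$ and $K\alpha\omega$. The ungraded family $P/K(s\alpha+\alpha\omega)$, $s\in\mathbb A^1$, has fibres isomorphic to $P/K\alpha$ for $s\ne0$ and to $P/K\alpha\omega$ for $s=0$. Each fibre can be graded, but the classifying map is not continuous.

In mixed degrees, the grading has to be part of the data of a family, since the underlying module need not determine it. For instance, one can exchange the degrees of two nonisomorphic local summands with tops at the same vertex.

**Example 5.2.** The proof of [2, Theorem 4.3(2)] partitions $\mathcal C$ by the tops $S(r)$ and the dimensions $d_r$ of the local summands. It takes $\prod_r\operatorname{Gr-\mathfrak{Grass}}^{S(r)}_{d_r}$ as the moduli space of the corresponding subclass.

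Let $\Lambda$ be the path algebra of $2\leftarrow1\rightarrow3$, let $S$ be the simple module at the vertex $1$ in degree zero, and take $T=S^2$ and $d=4$. Indecomposable $\Lambda$-modules have dimension at most one at each vertex, so $\mathcal C(T)$ consists of direct sums of local modules.

The variety $\operatorname{Gr-\mathfrak{Grass}}^S_2$ has two points $L$ and $L'$, so its square has four. The subclass with $d_1=d_2=2$, however, has only three isomorphism classes: $L^2$, $L\oplus L'$ and $(L')^2$. The partition of Section 4 separates these three and assigns a point to each.

## References

1. M. Artin and J. J. Zhang, *Abstract Hilbert schemes*, Algebr. Represent. Theory **4** (2001), 305–394.
2. E. Babson, B. Huisgen-Zimmermann and R. Thomas, *Moduli spaces of graded representations of finite dimensional algebras*, Contemp. Math. **419** (2006), 7–27; arXiv:1407.2659.
3. H. Derksen, B. Huisgen-Zimmermann and J. Weyman, *Top-stable degenerations of finite dimensional representations II*, Adv. Math. **259** (2014), 730–765; arXiv:1407.2691.
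4. R. Gordon and E. L. Green, *Graded Artin algebras*, J. Algebra **76** (1982), 111–137.
5. M. Haiman and B. Sturmfels, *Multigraded Hilbert schemes*, J. Algebraic Geom. **13** (2004), 725–769; arXiv:math/0201271.
6. B. Huisgen-Zimmermann, *Fine and coarse moduli spaces in the representation theory of finite dimensional algebras*, arXiv:1407.2692.
7. A. D. King, *Moduli of representations of finite-dimensional algebras*, Quart. J. Math. Oxford **45** (1994), 515–530.
8. P. E. Newstead, *Introduction to Moduli Problems and Orbit Spaces*, Tata Institute of Fundamental Research, Bombay, 1978.
9. N. Nitsure, *Schematic Harder–Narasimhan stratification*, Internat. J. Math. **22** (2011), 1365–1373; arXiv:0909.0891.
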